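\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\ten}{\otimes}
\newcommand{\ob}{\mathfrak{o}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
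\newcommand{\At}{\operatorname{At}}
\newcommand{\pbw}{\operatorname{pbw}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Homotopy abelianity of Kapranov's brackets over the Dolbeault algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kapranov's $L_\infty$ algebra of a compact K\"ahler manifold is homotopy abelian over the whole Dolbeault algebra. On an arbitrary complex manifold it is always homotopy abelian over the de Rham algebra, and it is homotopy abelian over the Dolbeault algebra if and only if a single derived Atiyah class vanishes. This class vanishes on every $\de\debar$-manifold and on every compact surface. It does not vanish on a certain non-compact K\"ahler surface, nor on the twistor space of a flat four-torus, a compact threefold whose Fr\"olicher spectral sequence degenerates at $E_1$.
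\end{abstract}

\maketitle

\section{Introduction}

The Atiyah class was introduced in \cite{At} as the obstruction to the existence of a holomorphic connection. Kapranov \cite{Ka} found that for the tangent bundle of a K\"ahler manifold $X$ it is the first of an infinite family of operations: the curvature and its covariant derivatives are the brackets of an $L_\infty[1]$ algebra structure on the Dolbeault complex $L_X=\sA^{0,*}(T_X)$. These brackets are multilinear over the Dolbeault algebra $\sA^{0,*}_X$. The construction has since been extended to all complex manifolds and to Lie pairs \cite{LSX}, to dg manifolds \cite{MSX,SSX} and to dg Lie algebroids \cite{BSSX}.

An $L_\infty[1]$ algebra over a dg algebra $B$ can be trivial in two senses. It is \emph{linearizable} if it is isomorphic to an abelian one, and \emph{homotopy abelian} if it is weakly equivalent to an abelian one, all morphisms being $B$-multilinear. Over a field the two notions agree. Bandiera \cite[Th. 4.2]{Ban} proved that $L_X$ is homotopy abelian over $\C$ when $X$ is K\"ahler, and remarked that one should not expect the same over $\sA_X^{0,*}$. The strongest results known to us are those of Bandiera, Seol, Sti\'enon and Xu \cite{BSSX}, related to the splitting criterion of \cite{Ban2} (see also \cite{SW}). They show, for every complex manifold and every dg Lie algebroid, that Kapranov's algebra is homotopy abelian over the ground field, and that it is linearizable over the algebra of functions if and only if the Atiyah class vanishes (cf. also \cite{LSX}). For a compact K\"ahler manifold the latter happens only if $X$ is finitely covered by a torus \cite{IKO}. An acyclic example in \cite{BSSX} shows that the two notions of triviality can differ. To our knowledge it was not known when $L_X$ is homotopy abelian over $\sA^{0,*}_X$, and this is the question we answer.

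The module $L_X$ is projective as a graded module, but need not be cofibrant as a dg module. We therefore consider the binary bracket as a morphism
\[ \ob(X):L_X\ten^{\mathbf L}_{\sA_X^{0,*}}L_X\longrightarrow L_X[1] \]
in the derived category of dg $\sA^{0,*}_X$-modules, and call it the \emph{derived Atiyah class}. In Section \ref{sec:pbw} we prove, for every dg Lie algebroid, that this class is the only obstruction to homotopy abelianity over the algebra of functions (Theorem \ref{th:criterion}). We also prove that homotopy abelianity always holds over the Chevalley--Eilenberg algebra (Theorem \ref{th:cartan}).

In Section \ref{sec:complex} we deduce our main result, Theorem \ref{th:main}. For every complex manifold, $L_X$ is homotopy abelian over the de Rham algebra, and it is homotopy abelian over the Dolbeault algebra if and only if $\ob(X)=0$. Moreover, \emph{$\ob(X)=0$ for every compact K\"ahler manifold, for every $\de\debar$-manifold, and for every compact complex surface}. Thus in the compact case the field $\C$ in Bandiera's theorem can be replaced by the whole algebra $\sA_X^{0,*}$, provided one uses weak equivalences in place of isomorphisms.

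One would like to remove the hypotheses on $X$. In Section \ref{sec:examples} we show that this is impossible. Homotopy abelianity over $\sA^{0,*}_X$ fails for a non-compact K\"ahler surface (Proposition \ref{prop:surface}), and in every dimension $\geq3$ it fails for a compact manifold whose Fr\"olicher spectral sequence degenerates at $E_1$ (Theorem \ref{th:twistor}). So compactness cannot be dropped, the $\de\debar$-lemma cannot be weakened to degeneration, and the result for surfaces does not extend to threefolds.

Several of our tools come from earlier work. The recursive PBW map is that of \cite{LSX,MSX}, and its relation with Atiyah classes goes back to \cite{CCT,LSX}. What we add is to apply it to a resolution, which has no Lie bracket. The operators $s_x$ in its construction are modelled on those of \cite{Ban}. Lemma \ref{lem:cartan} is close to the homotopy invariance of twisted Atiyah classes \cite{CLX}. The geometric reason behind the K\"ahler case is the one that makes unipotent bundles on compact K\"ahler manifolds flat \cite[Sec. 3]{Si}, a property known to fail on other compact manifolds \cite{BF}.

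\section{Preliminaries on $L_\infty[1]$ algebras over a dg algebra}\label{sec:prelim}

We work over a field of characteristic zero, with cohomological $\Z$-gradings and the Koszul sign rule. Unless otherwise stated, dg algebras are unital and graded commutative.

Let $B$ be a dg algebra. A dg $B$-module $P$ is \emph{semifree} if $P=B\ten W$ as a graded module, with $W=\bigoplus_{i\geq0}W_i$ and $dW_i\subset B\ten W_{<i}$. We use the following facts \cite[Sec. 6]{FHT}. Every dg module $V$ has a \emph{semifree resolution}, that is, a quasi-isomorphism $\pi:P\to V$ with $P$ semifree. If $P$ is semifree, then $\Hom_B(P,-)$ and $P\ten_B-$ preserve quasi-isomorphisms. Tensor products and base changes of semifree modules are semifree.

We denote by $S_BV$ and $T_BV$ the symmetric and tensor modules of $V$, both regarded as $B$-coalgebras via the unshuffle coproduct. Symmetrization
\[ \sym:S_BV\to T_BV,\qquad x_1\odot\cdots\odot x_n\mapsto\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)\,x_{\sigma(1)}\ten\cdots\ten x_{\sigma(n)}, \]
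is a morphism of dg coalgebras.

\begin{definition}[cf. {\cite[Sec. 2]{BSSX}}]
An \emph{$L_\infty[1]$ algebra over $B$} is a dg $B$-module $(V,d)$ with an $L_\infty[1]$ structure $(q_1=d,q_2,q_3,\ldots)$ such that $q_n$ is $B$-multilinear for $n\geq2$. Equivalently, it is a differential $Q$ making $S_BV$ a coaugmented dg $B$-coalgebra. A \emph{morphism} is a morphism of these coalgebras, or equivalently an $L_\infty[1]$ morphism $(f_1,f_2,\ldots)$ with $B$-multilinear coefficients. It is a \emph{weak equivalence} if $f_1$ is a quasi-isomorphism. We say that $V$ is \emph{abelian} if $q_n=0$ for $n\geq2$, and \emph{homotopy abelian over $B$} if a zigzag of weak equivalences joins it to an abelian algebra.
\end{definition}

A morphism of dg algebras $B'\to B$ makes $V$ an $L_\infty[1]$ algebra over $B'$. Homotopy abelianity over $B$ implies homotopy abelianity over $B'$.

\begin{definition}
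Given an $L_\infty[1]$ algebra $V$ over $B$ and a semifree resolution $\pi:P\to V$, we put
\[ \ob(V)=[\,q_2(\pi\ten\pi)\,]\in H^1\Hom_B(P\ten_BP,V)=\Hom_{D(B)}(V\ten_B^{\mathbf L}V,V[1]). \]
\end{definition}

\begin{lemma}\label{lem:invariance}
If $\ob(V)=0$, then $q_2(u'\ten u)$ is exact for all morphisms of dg modules $u:N\to V$ and $u':N'\to V$ with $N,N'$ semifree. The vanishing of $\ob(V)$ is independent of $P$ and invariant under weak equivalences. In particular, $\ob(V)=0$ if $V$ is homotopy abelian over $B$.
\end{lemma}
\begin{proof}
The morphisms $u,u'$ factor through $\pi$ up to homotopy. This gives the first claim and the independence of $P$. If $(f_1,f_2,\ldots):(V,d,q_2,\ldots)\to(V',d,q'_2,\ldots)$ is a weak equivalence, then
\[ f_1q_2-q_2'(f_1\ten f_1)=df_2-f_2d. \]
Since $f_1\pi$ is a resolution of $V'$, the isomorphism induced by $f_1$ on $H^1\Hom_B(P\ten_BP,-)$ sends $\ob(V)$ to $\ob(V')$.
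\end{proof}

We close the section with dg Lie algebroids, in their algebraic form. A \emph{dg Lie algebroid} over a dg algebra $R$ is a dg $R$-module $L$, finitely generated and projective as a graded module, with a dg Lie bracket and an anchor $\rho:L\to\Der(R)$. The anchor is a morphism of dg $R$-modules and of dg Lie algebras, and $[x,ry]=\rho(x)(r)y+(-1)^{|x||r|}r[x,y]$.

The enveloping algebra $U$ of $L$ is an associative dg algebra generated by $R$ and $L$, in which
\[ xr-(-1)^{|x||r|}rx=\rho(x)(r),\qquad xy-(-1)^{|x||y|}yx=[x,y]. \]
As a left $R$-module it is a coaugmented dg $R$-coalgebra, with
\begin{equation}\label{eq:U}
\Delta(xu)=(x\ten1+1\ten x)\Delta(u),\qquad\epsilon(xu)=\rho(x)\epsilon(u)\qquad(x\in L,\ u\in U).
\end{equation}
Here $x\ten1+1\ten x$ is well defined on $U\ten_RU$ because left multiplication by $x$ satisfies the Leibniz rule with respect to $\rho(x)$. The Poincar\'e--Birkhoff--Witt theorem says that the natural map $S_RL\to\operatorname{gr}U$ is an isomorphism. See \cite{Ri}, and \cite{MSX,BSSX} for the graded setting.

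\section{The derived Atiyah class and the PBW map}\label{sec:pbw}

Throughout this section $L$ is a dg Lie algebroid over $R$.

\begin{definition}
Let $\pi:P\to L$ be a morphism of dg $R$-modules. A \emph{connection} on $(P,\pi)$ is a bilinear map $P\times P\to P$, $(x,y)\mapsto\nabla_xy$, of degree zero, such that
\[ \nabla_{rx}y=r\nabla_xy,\qquad\nabla_x(ry)=\rho(\pi x)(r)\,y+(-1)^{|x||r|}r\nabla_xy. \]
Its \emph{Atiyah cocycle} is $\At_\nabla(x,y)=[d,\nabla_x]y-\nabla_{dx}y$. We call $\nabla$ \emph{closed} if $\At_\nabla=0$.
\end{definition}

Since $\rho\pi$ is a morphism of dg modules, $\At_\nabla$ is $R$-bilinear, and it is a $1$-cocycle in $\Hom_R(P\ten_RP,P)$. For a degree zero element $h$ of this complex, $\nabla+h$ is a connection and $\At_{\nabla+h}=\At_\nabla+[d,h]$. If $P=R\ten W$ is free as a graded module, then $\nabla_x(r\ten w)=\rho(\pi x)(r)\ten w$ is a connection. By passing to direct summands, connections exist on all graded projective modules.

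We extend $\nabla_x$ to a derivation of the tensor algebra $T_RP$, acting on $R$ as $\rho(\pi x)$, and put
\[ s_x:T_RP\to T_RP,\qquad s_x(t)=x\ten t+\nabla_xt. \]

\begin{proposition}\label{prop:pbw}
There is a unique $R$-linear map $J:T_RP\to U$ with $J(1)=1$ and
\begin{equation}\label{eq:J}
J(s_xt)=\pi(x)J(t)\qquad(x\in P,\ t\in T_RP).
\end{equation}
The map $\pbw_\nabla=J\sym:S_RP\to U$ is a morphism of coaugmented $R$-coalgebras which restricts to $\pi$ on $P$. If $\nabla$ is closed, then $\pbw_\nabla$ commutes with the differentials.
\end{proposition}
\begin{proof}
Equation \eqref{eq:J} reads $J(x\ten t)=\pi(x)J(t)-J(\nabla_xt)$, and we use it to define $J$ by induction on the length of tensors. The right hand side is $R$-linear in $x$. If $t$ is replaced by $rt$, the two terms containing $\rho(\pi x)(r)$ cancel, and the right hand side is multiplied by $(-1)^{|x||r|}r$. So $J$ is well defined and $R$-linear, and $J(x)=\pi(x)$.

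By induction on length, a linear subspace of $T_RP$ which contains $R$ and is stable under all the $s_x$ is the whole of $T_RP$. We apply this to the kernels of three maps, each of which vanishes on $R$. Both $x\ten-$ and $\nabla_x$ are coderivations of the unshuffle coproduct, so
\[ \Delta s_x=(s_x\ten1+1\ten s_x)\Delta,\qquad\epsilon s_x=\rho(\pi x)\epsilon. \]
Together with \eqref{eq:U} and \eqref{eq:J}, this gives
\begin{align*}
\bigl(\Delta J-(J\ten J)\Delta\bigr)s_x&=(\pi x\ten1+1\ten\pi x)\bigl(\Delta J-(J\ten J)\Delta\bigr),\\
(\epsilon J-\epsilon)s_x&=\rho(\pi x)(\epsilon J-\epsilon).
\end{align*}
Hence $J$ is a morphism of coalgebras. If $\nabla$ is closed, then $[d,s_x]=s_{dx}$, so
\[ (dJ-Jd)s_x=(-1)^{|x|}\pi(x)(dJ-Jd), \]
and $J$ commutes with the differentials. It remains to compose with $\sym$.
\end{proof}

Take first $P=L$ and $\pi=\id$. Subtracting half of the torsion from any connection, we get one which is torsion free: $\nabla_xy-(-1)^{|x||y|}\nabla_yx=[x,y]$. The map $\pbw_\nabla$ is filtered and induces the PBW isomorphism on the associated graded modules, so it is invertible.

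\begin{definition}[\cite{LSX,MSX,BSSX}]
The \emph{Kapranov brackets} on $L$ are the Taylor coefficients of $Q=\pbw_\nabla^{-1}\circ\,d\circ\pbw_\nabla$.
\end{definition}

They make $L$ an $L_\infty[1]$ algebra over $R$. Different connections give isomorphic structures, since $(S_RL,Q)\cong(U,d)$. From $\pbw_\nabla(x\odot y)=xy-\nabla_xy$ we get
\begin{equation}\label{eq:q2}
q_1=d,\qquad q_2=-\At_\nabla.
\end{equation}
From now on $L$ carries these brackets, and we call $\ob(L)$ its \emph{derived Atiyah class}.

\begin{corollary}\label{cor:morphism}
If $(P,\pi)$ has a closed connection $\nabla'$, then $\pbw_\nabla^{-1}\pbw_{\nabla'}$ is a morphism of $L_\infty[1]$ algebras over $R$ from the abelian algebra $P$ to $L$, with linear part $\pi$.\qed
\end{corollary}

\begin{theorem}\label{th:criterion}
Let $\pi:P\to L$ be a semifree resolution over $R$. The following are equivalent:
\begin{enumerate}
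\item $L$ is homotopy abelian over $R$;
\item $\ob(L)=0$;
\item $(P,\pi)$ has a closed connection;
\item $\pi$ is the linear part of a weak equivalence over $R$ from the abelian algebra $P$ to $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem:invariance} gives (1)$\Rightarrow$(2), Corollary \ref{cor:morphism} gives (3)$\Rightarrow$(4), and (4)$\Rightarrow$(1) is clear. Assume (2), and choose any connection $\nabla'$ on $(P,\pi)$. The map
\[ \delta(x,y)=\pi(\nabla'_xy)-\nabla_{\pi x}(\pi y) \]
is $R$-bilinear, and by \eqref{eq:q2}
\[ [d,\delta]=\pi\At_{\nabla'}+\,q_2(\pi\ten\pi). \]
Thus $\pi\At_{\nabla'}$ is exact. Since $P\ten_RP$ is semifree, $\pi$ induces a quasi-isomorphism $\Hom_R(P\ten_RP,P)\to\Hom_R(P\ten_RP,L)$. Therefore $\At_{\nabla'}=[d,h]$ for some $h$, and $\nabla'-h$ is closed.
\end{proof}

\begin{remark}
It is proved in \cite{BSSX} that the Kapranov algebra of a Lie pair is weakly equivalent, over the Chevalley--Eilenberg algebra of the subalgebroid, to the Kapranov algebra of a dg Lie algebroid. By Lemma \ref{lem:invariance}, the equivalence of (1) and (2) therefore holds for all Lie pairs as well.
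\end{remark}

We now describe a general source of closed connections.

\begin{definition}
A \emph{Cartan calculus} for $L$ is a dg algebra $\Omega=\bigoplus_{p\geq0}\Omega^p$ with an additional grading by \emph{weight} $p$, together with derivations $\bi_x$ of $\Omega$ of degree $|x|-1$ and weight $-1$, depending $R$-linearly on $x\in L$. We require that the differential is $d_0+d_1$ with $d_k$ of weight $k$, that $(\Omega^0,d_0)=R$, and that
\[ [d_0,\bi_x]=\bi_{dx},\qquad\bi_xd_1r=\rho(x)(r)\qquad(x\in L,\ r\in R). \]
\end{definition}

The standard example is the Chevalley--Eilenberg algebra of $L$, with the contraction operators. The projection $\Omega\to R$ is a morphism of dg algebras, so $L$ is an $L_\infty[1]$ algebra over $\Omega$.

\begin{lemma}\label{lem:cartan}
Let $N$ be a semifree dg $\Omega$-module and $P=R\ten_\Omega N$. For every morphism of dg $R$-modules $\pi:P\to L$, there is a closed connection on $(P,\pi)$.
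\end{lemma}
\begin{proof}
Write $N=\Omega\ten W$, graded by the weight of the first factor, and decompose its differential as $\sum_{k\geq0}\delta_k$ with $\delta_k$ of weight $k$. Then $\delta_0$ and $\delta_1$ satisfy the Leibniz rule with respect to $d_0$ and $d_1$, and $[\delta_0,\delta_1]=0$. We identify $P$ with the weight zero part of $(N,\delta_0)$.

Let $\bi_x$ act on the first factor of $N$. Then $[\delta_0,\bi_x]=\bi_{dx}$, because both sides satisfy the Leibniz rule with respect to the same derivation of $\Omega$, and both vanish on $W$ for reasons of weight. For $x,y\in P$ put $\nabla'_xy=\bi_{\pi x}\delta_1y$. This is $R$-linear in $x$, and
\[ \nabla'_x(ry)=\bi_{\pi x}\bigl(d_1r\cdot y+(-1)^{|r|}r\,\delta_1y\bigr)=\rho(\pi x)(r)\,y+(-1)^{|x||r|}r\nabla'_xy. \]
Finally, $[\delta_0,\bi_{\pi x}\delta_1]=[\delta_0,\bi_{\pi x}]\delta_1=\bi_{\pi dx}\delta_1$, so $\nabla'$ is closed.
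\end{proof}

\begin{theorem}\label{th:cartan}
Let $\Omega$ be a Cartan calculus for $L$.
\begin{enumerate}
\item $L$ is homotopy abelian over $\Omega$.
\item If there is a morphism of dg algebras $B\to\Omega$ whose composition with $\Omega\to R$ is a quasi-isomorphism, then $L$ is homotopy abelian over $R$.
\end{enumerate}
In both cases there is a weak equivalence from an abelian algebra to $L$.
\end{theorem}
\begin{proof}
(1) Let $N\to L$ be a semifree resolution over $\Omega$. It factors as
\[ N\longrightarrow P=R\ten_\Omega N\xrightarrow{\ \pi\ }L. \]
By Lemma \ref{lem:cartan} and Corollary \ref{cor:morphism}, $\pi$ is the linear part of an $R$-multilinear morphism from the abelian algebra $P$ to $L$. Composing it with $N\to P$, we get an $\Omega$-multilinear morphism from the abelian algebra $N$ to $L$ whose linear part is the given resolution.

(2) Let $M\to L$ be a semifree resolution over $B$, and put $P=R\ten_BM$. The map $M\to P$ is a quasi-isomorphism, because $B\to R$ is one and $M$ is semifree. Hence the induced map $\pi:P\to L$ is a semifree resolution over $R$. Since $P=R\ten_\Omega(\Omega\ten_BM)$, it has a closed connection by Lemma \ref{lem:cartan}, and Theorem \ref{th:criterion} applies.
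\end{proof}

\section{Kapranov's brackets in complex geometry}\label{sec:complex}

Let $X$ be a connected complex manifold, $\sA_X$ its complex de Rham algebra, and $R=(\sA_X^{0,*},\debar)$. For $\xi=\sum_j\xi^j\ten\frac{\de}{\de z^j}$ in $L_X=\sA^{0,*}(T_X)$, let $\bi_\xi=\sum_j\xi^j\wedge(\frac{\de}{\de z^j}\lrcorner\,-)$ be the contraction. The Kodaira--Spencer bracket and the anchor $\rho(\xi)=\bi_\xi\de$ make $L_X$ a dg Lie algebroid over $R$. Its enveloping algebra is the Dolbeault complex with coefficients in holomorphic differential operators of bounded order. Since $[\debar,\bi_\xi]=\bi_{\debar\xi}$, the de Rham algebra is a Cartan calculus for $L_X$, with $\Omega^p=\sA_X^{p,*}$, $d_0=\debar$ and $d_1=\de$.

A smooth torsion free connection $\nabla+\debar$ on $T_X$, with $\nabla$ of type $(1,0)$, gives a torsion free connection $\nabla_\xi=\bi_\xi\nabla$ on $L_X$. Let $F_T=[\debar,\nabla]$ be the $(1,1)$-part of the curvature. Then \eqref{eq:q2} becomes
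\begin{equation}\label{eq:curvature}
q_2(\xi,\xi')=(-1)^{|\xi|}\,\bi_\xi(F_T\xi').
\end{equation}
We write $\ob(X)$ for $\ob(L_X)$.

\begin{remark}
For the Chern connection of a K\"ahler metric these are Kapranov's original brackets. Indeed, in this case $\nabla^2=0$, so the operators $\bar s_\xi=\xi\odot-+\nabla_\xi$ define an action of $L_X$ on $S_RL_X$. Let $\eta:U\to S_RL_X$ send $u$ to $u\cdot1$. Then $\eta Js_\xi=\bar s_\xi\eta J$, so $\eta J$ is the natural projection and $\eta=\pbw_\nabla^{-1}$. It follows that $[Q,\bar s_\xi]=\bar s_{\debar\xi}$. By \cite[Prop. 3.12 and Th. 4.2]{Ban}, this recursion determines Kapranov's brackets.
\end{remark}

Recall that a compact $X$ is a \emph{$\de\debar$-manifold} if every $d$-closed form of pure type which is $\de$-exact or $\debar$-exact is $\de\debar$-exact. Compact K\"ahler manifolds, and compact manifolds bimeromorphic to them, have this property \cite[Sec. 5]{DGMS}.

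\begin{lemma}\label{lem:section}
If $X$ is a $\de\debar$-manifold or a compact complex surface, there is a morphism of dg algebras $B\to\sA_X$ whose composition with $\sA_X\to\sA^{0,*}_X$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Let $X$ be a $\de\debar$-manifold, and let $\sH_X=\sA_X^{0,*}\cap\ker\de$ be the dg subalgebra of $\sA_X$ consisting of antiholomorphic forms. A $\debar$-exact element of $\sH_X$ is $\de\debar$-exact and of type $(0,q)$, hence zero. So $\sH_X$ has zero differential and injects into $H^*(X,\Oh_X)$. If $r\in\sA^{0,*}_X$ is $\debar$-closed, then $\de r=\de\debar g$ for some $g\in\sA_X^{0,*}$, and $r-\debar g\in\sH_X$. Thus we may take $B=\sH_X$.

Now let $X$ be a compact surface which is not K\"ahler. We use the following facts from \cite[Ch. IV and VI]{BHPV}. The number $b_1=h^{1,0}+h^{0,1}$ is odd, $h^{0,1}=h^{1,0}+1$, and $H^1(X,\C)\to H^1(X,\Oh_X)$ is surjective. By the Enriques--Kodaira classification, either $X$ is of class VII, or there is an elliptic fibration $f:X\to C$ over a curve.

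In class VII we have $h^{0,1}=1$ and $h^{0,2}=0$. We take for $B$ the exterior algebra $\Lambda(y)$, where $y$ is a closed $1$-form such that $[y^{0,1}]$ spans $H^1(X,\Oh_X)$.

In the elliptic case, $R^1f_*\Oh_X$ is a line bundle of degree $-\chi(\Oh_X)\leq0$ \cite[Ch. III and V]{BHPV}. We have $h^{0,1}(X)>h^{1,0}(X)\geq h^{0,1}(C)$. By the Leray spectral sequence, there is a closed $1$-form $y$ such that $[y^{0,1}]$ induces a nonzero section of $R^1f_*\Oh_X$. Because of the degree, this section vanishes nowhere. By the same spectral sequence, $H^*(X,\Oh_X)$ is then a free $H^*(C,\Oh_C)$-module with basis $1,[y^{0,1}]$. We take $B=\sH_C\ten\Lambda(y)$, mapped to $\sA_X$ by $f^*$ on the first factor.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be a complex manifold.
\begin{enumerate}
\item Kapranov's algebra $L_X$ is homotopy abelian over the de Rham algebra $\sA_X$.
\item It is homotopy abelian over the Dolbeault algebra $\sA_X^{0,*}$ if and only if $\ob(X)=0$.
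\item It is homotopy abelian over $\sA_X^{0,*}$ if $X$ is a compact K\"ahler manifold, a $\de\debar$-manifold, or a compact complex surface.
\end{enumerate}
Whenever homotopy abelianity holds in these statements, there is a single weak equivalence from an abelian algebra to $L_X$.
\end{theorem}
\begin{proof}
Item (1) is Theorem \ref{th:cartan}(1), and item (2) is Theorem \ref{th:criterion}. Item (3) follows from Lemma \ref{lem:section} and Theorem \ref{th:cartan}(2).
\end{proof}

Restricting scalars to $\C$ in (1), we recover the homotopy abelianity statements of \cite{Ban,BSSX} for complex manifolds. Items (1) and (3) also hold for the Dolbeault complex of any holomorphic Lie algebroid on $X$, since composing $\bi$ with the anchor makes $\sA_X$ a Cartan calculus for it.

\begin{remark}
For compact K\"ahler $X$ there is a closed formula. The isomorphism of \cite[Th. 4.2]{Ban} has Taylor coefficients
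\[ e_n(\xi_1,\ldots,\xi_n)=\frac1{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)\nabla_{\xi_{\sigma(1)}}\cdots\nabla_{\xi_{\sigma(n-1)}}\xi_{\sigma(n)}, \]
and these are $\sH_X$-multilinear because $\de\sH_X=0$. Let $\pi:M\to L_X$ be a semifree resolution over $\sH_X$. Extension of scalars gives a weak equivalence over $R$ from the abelian algebra $R\ten_{\sH_X}M$ to $L_X$, namely
\[ f_n(r_1\ten m_1,\ldots,r_n\ten m_n)=\pm\, r_1\cdots r_n\,e_n(\pi m_1,\ldots,\pi m_n), \]
where $\pm$ is the Koszul sign.
\end{remark}

Although resolutions are usually of infinite rank, on a compact manifold the criterion can be checked in finite dimensional cohomology groups.

\begin{proposition}
For compact $X$, we have $\ob(X)=0$ if and only if $q_2(u\ten u)$ is exact for every morphism $u:N\to L_X$ from a semifree dg $R$-module of finite rank.
\end{proposition}
\begin{proof}
The condition is necessary by Lemma \ref{lem:invariance}. Put $n=\dim X$ and $L^\dagger=\sA^{n,*}(T_X^\vee)[n]$. By Serre duality, integration defines a quasi-isomorphism of dg $R$-modules $L_X\to\Hom_\C(L^\dagger,\C)$. Hence, naturally in the semifree module $N$,
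\[ H^1\Hom_R(N\ten_RN,L_X)\cong H^{-1}(N\ten_RN\ten_RL^\dagger)^\vee. \]
A semifree resolution $P$ of $L_X$ is the directed union of semifree submodules $N$ of finite rank, and cohomology commutes with directed unions. So the linear functional $\ob(X)$ vanishes if its restriction to each such $N$ does.
\end{proof}

\section{Two counterexamples}\label{sec:examples}

A holomorphic vector bundle is \emph{unipotent} if it is an iterated extension of trivial line bundles.

\begin{lemma}\label{lem:test}
Let $\sG,\sG'$ be unipotent bundles on $X$, and let $u\in H^0(\sG\ten T_X)$ and $u'\in H^0(\sG'\ten T_X)$. Let $F_{\sG}$ be the $(1,1)$-part of the curvature of a connection on $\sG$ with $(0,1)$-part $\debar$. If $\ob(X)=0$, then the forms
\[ \bi_{u'}(F_Tu),\quad\bi_{u'}(F_{\sG}u)\ \in\ \sA^{0,1}(\sG'\ten\sG\ten T_X) \]
are $\debar$-exact.
\end{lemma}
\begin{proof}
The bundles $\sG^\vee$ and $\sG'^\vee$ have global smooth frames in which $\debar$ is strictly triangular, so their Dolbeault complexes are semifree. The sections $u,u'$ define morphisms from these complexes to $L_X$. By Lemma \ref{lem:invariance} and \eqref{eq:curvature}, the first form is exact. If $D$ is the $(1,0)$-part of the tensor product connection on $\sG\ten T_X$, then
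\[ \debar(\bi_{u'}Du)=-\bi_{u'}[\debar,D]u=-\bi_{u'}(F_{\sG}u)-\bi_{u'}(F_Tu). \]
So the second form is exact too.
\end{proof}

\begin{proposition}\label{prop:surface}
There is a non-compact K\"ahler surface $S$ such that $L_S$ is not homotopy abelian over $\sA_S^{0,*}$.
\end{proposition}
\begin{proof}
Let $S=\{|\zeta|<1\}\times\mathbb R^2/\Z^2$, with holomorphic coordinates $\zeta$ and $w=x+\tau y$. Here $x,y$ are the coordinates on $\mathbb R^2$ and $\tau=i+\zeta^2$. The form $\sigma=dx+\tau\,dy$ has type $(1,0)$, and
\[ dx\wedge dy+i\,d\zeta\wedge d\bar\zeta=\frac{i\,\sigma\wedge\bar\sigma}{2\operatorname{Im}\tau}+i\,d\zeta\wedge d\bar\zeta \]
is a K\"ahler form. Let $e=\de/\de w$, and let $v$ be the derivative in $\zeta$ with $x,y$ fixed. These form a global smooth frame of $T_S$, with $\debar e=0$ and $\debar v=2\zeta\,\theta\,e$, where $\theta=\debar y$. Thus $T_S$ is unipotent.

If $\ob(S)=0$, then Lemma \ref{lem:test} with $\sG=\sG'=T_S^\vee$ and $u=u'=\id$ shows that the Atiyah class of $T_S$ vanishes. We compute this class with the connection whose $(1,0)$-part kills $e$ and $v$. Its curvature $F$ satisfies $Fv=2(d\zeta\wedge\theta+\zeta\,\de\theta)e$. On the elliptic curve $Y=\{\zeta=0\}$ the frame $e,v$ is holomorphic, and $\bi_v(Fv)|_Y=2\theta|_Y\,e$. Since $\theta|_Y$ is a nonzero constant $(0,1)$-form, it is not exact. Hence $\ob(S)\neq0$.
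\end{proof}

The compact example is the twistor space $Z$ of the flat torus $\mathbb T=\C^2/\Z[i]^2$, cf. \cite{AHS}. Let $z_1,z_2$ be the coordinates on $\C^2$, and put
\[ x^1=z_1,\qquad x^2=z_2,\qquad y^1=-\bar z_2,\qquad y^2=\bar z_1. \]
Then $Z=\proj^1\times\mathbb T$, with local holomorphic coordinates $\zeta$ and $w^j=x^j+\zeta y^j$ for $\zeta\neq\infty$, and $1/\zeta$ and $w^j/\zeta$ for $\zeta\neq0$. Translations of $\mathbb T$ act holomorphically.

For $\zeta\neq\infty$ we use the following translation invariant objects. Let $e_j=\de/\de w^j$, let $v$ be the derivative in $\zeta$ with the point of $\mathbb T$ fixed, and put
\[ \theta^j=\debar y^j,\qquad\sigma^j=dx^j+\zeta\,dy^j=dw^j-y^jd\zeta. \]
Then $(v,e_1,e_2)$ is a frame of $T_Z$ with dual frame $(d\zeta,\sigma^1,\sigma^2)$, and $(d\bar\zeta,\theta^1,\theta^2)$ is a frame of the $(0,1)$-forms. We have
\begin{equation}\label{eq:frames}
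\debar e_j=0,\qquad\debar v=\theta^1e_1+\theta^2e_2,\qquad\debar x^j=-\zeta\theta^j,\qquad\debar\sigma^j=d\zeta\wedge\theta^j.
\end{equation}
The fields $\zeta^2v,\zeta e_1,\zeta e_2$ extend to a smooth frame of $T_Z$ near $\zeta=\infty$. The forms $\zeta\theta^j$ and $\sigma^j/\zeta$ also extend smoothly.

\begin{theorem}\label{th:twistor}
For every $n\geq3$, the compact $n$-fold $X=Z\times\proj^{n-3}$ has Fr\"olicher spectral sequence degenerating at $E_1$, and $L_X$ is not homotopy abelian over $\sA_X^{0,*}$.
\end{theorem}
\begin{proof}
\emph{Step 1: degeneration.} Fr\"olicher spectral sequences of twistor spaces are studied in \cite{ES}; we give a direct count. By the K\"unneth formula we may assume $X=Z$. For the projection $p:Z\to\proj^1$ we have $R^qp_*\Oh_Z=\Lambda^q(\Oh(1)^{\oplus2})$, with the $\theta^j$ giving a frame of $R^1p_*\Oh_Z$ for $\zeta\neq\infty$. By the Leray spectral sequence, $H^*(Z,p^*\Oh(k))$ has total dimension $8,4,2$ for $k=0,-1,-2$ respectively. Consider the sequence
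\[ 0\to p^*\Oh(-2)\to\Omega^1_Z\to p^*\Oh(-1)^{\oplus2}\to0. \]
Its connecting map is nonzero, because $\sigma^1\wedge\theta^2$ is a global form and $\debar(\sigma^1\wedge\theta^2)=d\zeta\wedge\theta^1\wedge\theta^2$ generates $H^2(Z,p^*\Oh(-2))$. So $\dim H^*(Z,\Omega^1_Z)\leq2+8-2=8$. By Serre duality the Hodge numbers of $Z$ add up to at most $32$. This is the sum of the Betti numbers of $\proj^1\times\mathbb T$, so the spectral sequence degenerates.

\smallskip
\emph{Step 2: two unipotent bundles on $Z$.} Let $G$ be a finite dimensional vector space with endomorphisms $A_j=a_j+\zeta b_j$, $j=1,2$, which commute for every $\zeta$. By \eqref{eq:frames}, the connection
\[ d+\sum_j(a_j\,dy^j-b_j\,dx^j) \]
on $Z\times G$ has $(0,1)$-part $\debar+A_1\theta^1+A_2\theta^2$. This operator squares to zero, so it defines a holomorphic bundle $\sG$. This is the Ward correspondence for translation invariant connections. If $G$ has an auxiliary grading by \emph{level} and the $a_j,b_j$ raise the level by one, then $\sG$ is unipotent. In the next two definitions, basis vectors that are not mentioned are sent to zero.

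Let $G$ have basis $g_0,g_1$ in level $0$, $\psi$ in level $1$ and $\kappa$ in level $2$. Put $A_1=0$ and
\[ A_2:\quad g_0\mapsto-\zeta\psi,\qquad g_1\mapsto\psi,\qquad\psi\mapsto\kappa. \]
The element $g=g_0+\zeta g_1$ satisfies $A_jg=0$ and $[a_2,b_2]g=-\kappa$. Thus $u=g\,e_1$ is a global holomorphic section of $\sG\ten T_Z$. The curvature of $\sG$ is $[a_2,b_2]\,dx^2\wedge dy^2=[a_2,b_2]\,\sigma^2\wedge dy^2$, so
\begin{equation}\label{eq:Fu}
F_{\sG}u=-\sigma^2\wedge\theta^2\;\kappa\ten e_1.
\end{equation}

Let $G'$ have basis $\phi^1_0,\phi^1_1,\phi^2_0,\phi^2_1$ in level $0$, $\chi_0,\chi_1,\chi_2,\omega$ in level $1$, and $n_0,n_1$ in level $2$. For $k=0,1$ put
\begin{align*}
A_1:\quad&\phi^1_k\mapsto\chi_k+\zeta\chi_{k+1},\qquad\omega\mapsto n_0+\zeta n_1,\\
A_2:\quad&\phi^2_k\mapsto\chi_k+\zeta\chi_{k+1},\qquad\phi^1_0\mapsto\zeta\omega,\qquad\phi^1_1\mapsto-\omega,\\
&\chi_0\mapsto2\zeta n_0,\qquad\chi_1\mapsto\zeta n_1-n_0,\qquad\chi_2\mapsto-2n_1.
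\end{align*}
Both $A_1A_2$ and $A_2A_1$ send $\phi^1_0$ to $\zeta(n_0+\zeta n_1)$, send $\phi_1^1$ to $-(n_0+\zeta n_1)$, and kill the other basis vectors. So we obtain a unipotent bundle $\sG'$. The elements
\[ \phi^j=\phi^j_0+\zeta\phi^j_1,\qquad\chi=\chi_0+2\zeta\chi_1+\zeta^2\chi_2 \]
satisfy $A_j\phi^k=\delta_j^k\chi$ and $A_j\chi=0$. By \eqref{eq:frames},
\[ u'=\phi^1e_1+\phi^2e_2-\chi\,v \]
is a global holomorphic section of $\sG'\ten T_Z$.

\smallskip
\emph{Step 3: the obstruction.} Suppose that $\ob(X)=0$. Apply Lemma \ref{lem:test} to the pullbacks of $\sG,\sG',u,u'$ to $X$, restrict to $Z\times\{\mathrm{pt}\}$, and project onto $T_Z$. By \eqref{eq:Fu} we find a smooth section $h$ of $\sG'\ten\sG\ten T_Z$ with
\begin{equation}\label{eq:primitive}
\debar h=-\bi_{u'}(F_{\sG}u)=\theta^2\;\phi^2\ten\kappa\ten e_1.
\end{equation}
All the data are invariant under $\mathbb T$, so after averaging we may assume that $h$ is invariant. Then $h=\Phi\,e_1+\Phi'e_2+\Phi''v$, where the coefficients are smooth functions of $\zeta$ with values in $G'\ten G$. The $d\bar\zeta$-component of \eqref{eq:primitive} shows that $\Phi$ is holomorphic. Since $h$ is smooth at $\zeta=\infty$, the function $\Phi$ is a polynomial of degree at most one.

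By \eqref{eq:frames}, $\debar v$ has no $\theta^2e_1$-component. So the $\theta^2e_1$-component of \eqref{eq:primitive} is
\[ (A_2\ten1+1\ten A_2)\Phi=\phi^2\ten\kappa. \]
Write $\Phi=\alpha_0\ten g_0+\alpha_1\ten g_1+\beta\ten\psi+\gamma\ten\kappa$, with coefficients in $G'[\zeta]$ of degree at most one. The equation becomes
\[ A_2\alpha_0=A_2\alpha_1=0,\qquad A_2\beta=\zeta\alpha_0-\alpha_1,\qquad\beta+A_2\gamma=\phi^2. \]
Applying $A_2$ to the last identity gives $\chi=\zeta\alpha_0-\alpha_1+A_2^2\gamma$. The term $A_2^2\gamma$ has level $2$. Denoting by $\alpha_k'$ the level one component of $\alpha_k$, we get
\begin{equation}\label{eq:last}
\chi=\zeta\alpha'_0-\alpha'_1,\qquad A_2\alpha'_0=A_2\alpha'_1=0.
\end{equation}
Now $c_0\chi_0+c_1\chi_1+c_2\chi_2+c\,\omega$ is killed by $A_2$ if and only if $c_1=2\zeta c_0$ and $c_2=\zeta^2c_0$. For polynomials of degree at most one this forces $c_0=c_1=c_2=0$. Thus $\alpha_0'$ and $\alpha'_1$ are multiples of $\omega$, which contradicts \eqref{eq:last}.

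Hence $\ob(X)\neq0$, and we conclude by Theorem \ref{th:main}(2).
\end{proof}

\begin{remark}
Both examples have the smallest possible dimension. Compact curves and surfaces are covered by Theorem \ref{th:main}(3). A non-compact curve is Stein, so its Atiyah class vanishes, and then so does $\ob(X)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{AHS} M. F. Atiyah, N. J. Hitchin, I. M. Singer, \emph{Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc. London Ser. A \textbf{362} (1978), 425--461.

\bibitem{Ban} R. Bandiera, \emph{Formality of Kapranov's brackets in K\"ahler geometry via pre-Lie deformation theory}, Int. Math. Res. Not. (2016), no. 21, 6626--6655; \texttt{arXiv:1307.8066}.

\bibitem{Ban2} R. Bandiera, \emph{Homotopy abelian $L_\infty$ algebras and splitting property}, Rend. Mat. Appl. (7) \textbf{37} (2016), 105--122.

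\bibitem{BSSX} R. Bandiera, S. Seol, M. Sti\'enon, P. Xu, \emph{Kapranov $L_\infty[1]$ algebras}; \texttt{arXiv:2509.26341}.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer (2004).

\bibitem{BF} I. Biswas, C. Florentino, \emph{A remark on ``Connections and Higgs fields on a principal bundle''}; \texttt{arXiv:1102.4216}.

\bibitem{CCT} D. Calaque, A. C\u{a}ld\u{a}raru, J. Tu, \emph{PBW for an inclusion of Lie algebras}, J. Algebra \textbf{378} (2013), 64--79.

\bibitem{CLX} Z. Chen, Z. Liu, M. Xiang, \emph{Kapranov's construction of sh Leibniz algebras}; \texttt{arXiv:1808.08576}.

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan, D. Sullivan, \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{ES} M. Eastwood, M. Singer, \emph{The Fr\"ohlicher spectral sequence on a twistor space}, J. Differential Geom. \textbf{38} (1993), 653--669.

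\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics \textbf{205}, Springer (2001).

\bibitem{IKO} M. Inoue, S. Kobayashi, T. Ochiai, \emph{Holomorphic affine connections on compact complex surfaces}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980), 247--264.

\bibitem{Ka} M. Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999), 71--113.

\bibitem{LSX} C. Laurent-Gengoux, M. Sti\'enon, P. Xu, \emph{Poincar\'e--Birkhoff--Witt isomorphisms and Kapranov dg-manifolds}, Adv. Math. \textbf{387} (2021), 107792; \texttt{arXiv:1408.2903}.

\bibitem{MSX} R. A. Mehta, M. Sti\'enon, P. Xu, \emph{The Atiyah class of a dg-vector bundle}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 357--362; \texttt{arXiv:1502.03119}.

\bibitem{Ri} G. S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

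\bibitem{SSX} S. Seol, M. Sti\'enon, P. Xu, \emph{Dg manifolds, formal exponential maps and homotopy Lie algebras}, Comm. Math. Phys. \textbf{391} (2022), 33--76; \texttt{arXiv:2106.00812}.

\bibitem{SW} S. Seol, K. Wang, \emph{Linearisation, splitting property and homotopy algebras}; \texttt{arXiv:2608.05875}.

\bibitem{Si} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. I.H.\'E.S. \textbf{75} (1992), 5--95.

\end{thebibliography}
\end{document}
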